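\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\hat{\mathbb{Z}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Gal}[1]{\operatorname{Gal}\big(\overline{K}/#1\big)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

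\begin{document}

\title{A short proof of the explicit open image theorem\\ for products of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a product of elliptic curves over a number field, geometrically pairwise non-isogenous and without complex multiplication. We give a short proof of Lombardo's explicit bound for the index of its adelic Galois image. We assume only the isogeny theorem and classical facts about $\GL_2(\F_\ell)$. The Lie theory of the earlier proofs is replaced by a computation with the Cayley--Hamilton identity, which is the same at every prime, including $2$.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a short proof of the following result of Lombardo \cite[Theorem 1.1]{Products}:

\begin{theorem}\label{thm_Main}
Let $K$ be a number field and $n\geq 2$. Let $E_1,\ldots,E_n$ be elliptic curves over $K$ with $\operatorname{End}_{\overline K}(E_i)=\Z$, no two of which are isogenous over $\overline K$. Write $h$ for the stable Faltings height and put
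\[
\gamma=10^{13},\qquad \delta=\exp\exp\exp(12),\qquad H=\max\Big\{1,\log[K:\Q],\max_i h(E_i)\Big\}.
\]
Then the image $G_\infty$ of $\Gal K$ in $\prod_{i}\prod_\ell\operatorname{Aut}T_\ell(E_i)\cong\GL_2(\Zh)^n$ satisfies
\[
[\Delta:G_\infty]\leq \delta^{n(n-1)}\left([K:\Q]\cdot H^2\right)^{\gamma n(n-1)},
\]
where $\Delta=\big\{(x_1,\ldots,x_n)\in\GL_2(\Zh)^n \bigm\vert \det x_1=\cdots=\det x_n\big\}$.
\end{theorem}

\begin{remark}
By the Weil pairing, each of the $n$ determinants is the cyclotomic character, so $G_\infty$ does lie in $\Delta$. Our estimates are crude, but they leave some room: they bound the index by the $3/5$-th power of the right hand side.
\end{remark}

The finiteness of the index goes back to Serre \cite{Serre72} for one or two curves. Masser and W\"ustholz \cite{MWGalois} used their isogeny theorem to bound the primes at which the image modulo $\ell$ is small. What remains for theorem \ref{thm_Main} is to control the $\ell$-adic image at these primes. The proof in \cite{Products} starts from the explicit theorem for one curve \cite{Single} and from the extensions \cite{PinkType} of Pink's work on pro-$\ell$ subgroups of $\SL_2$ \cite{Pink}. It then studies approximate automorphisms of $\mathfrak{sl}_2(\Z_\ell)$.

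The closest work to ours is the recent pair of papers by Chen \cite{Chen1,Chen2}, whose results cover abelian varieties with real multiplication and are numerically sharper. Chen first uses the isogeny theorem to bound the index of the \emph{additive span} of the Galois image. An idea of Masser \cite{Masser} then bounds the product of the exceptional primes, and the isogeny theorem is applied once more over the corresponding torsion field. We follow this plan in sections \ref{sect_Isogeny} and \ref{sect_Two}. It leaves two problems in group theory, and it is in solving these that our proof is simpler. Both involve the following subgroups:

\begin{definition}
For a prime $\ell$ and a positive integer $m$, let $\Gamma_\ell(m)$ be the kernel of $\SL_2(\Z_\ell)\to\SL_2(\Z_\ell/m\Z_\ell)$. Its index is at most $\ell^{3v_\ell(m)}$, and it is all of $\SL_2(\Z_\ell)$ when $\ell\nmid m$.
\end{definition}

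The first and main problem is to show that a group $U$ which is close to the identity and has a large span contains an explicit congruence subgroup. In \cite{Chen1} this rests on Pink's theorem for odd $\ell$, and on a separate study of logarithms of products for $\ell=2$. In section \ref{sect_Local} we look instead at the elements $1+qx$ of $U$ modulo $q^2$, for a single integer $q$. Multiplying such elements amounts to adding the matrices $x$, so these form a module stable under conjugation by $U$. The identity
\[
gxg^{-1}-g^{-1}xg=\frac{\tr g}{\det g}\,(gx-xg)
\]
turns conjugation into a bracket. The bracket is linear in $g$, so the whole span of $U$ can be made to act, and two brackets with a nilpotent matrix finish the argument. Congruence quotients are a standard tool in this subject (see \cite{Serre68,Zywina}), and the operator on the left is applied to logarithms in \cite[Lemma 4.2]{Chen1}. The gain from combining the two is that no correspondence between groups and Lie algebras has to be established.

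The second problem is to pass from pairs of curves and single primes to $n$ curves and all primes. For the curves we use iterated commutators, following Ribet \cite{Ribet} as do \cite{Products,Chen2}. For the primes, the earlier proofs compare composition factors at the good primes and treat the exceptional ones separately. In section \ref{sect_Reduction} we keep track of unipotent matrices only and take the primes in increasing order. All that is then needed is the familiar remark that $\ell\nmid|\SL_2(\F_p)|$ for $p<\ell$, unless $(p,\ell)=(2,3)$.

The pieces are put together in section \ref{sect_Conclusion}. We quote the isogeny theorem, in the same form as \cite{Products} and \cite{Chen2}, and the facts on $\GL_2(\F_\ell)$ listed in \S\ref{subsect_Residual}. The open image theorem for a single curve is not used.

\medskip

\noindent\textbf{Notation.} We keep the hypotheses of theorem \ref{thm_Main} and fix bases of the Tate modules. We write:
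\begin{itemize}
\item $G'$ for the closed commutator subgroup of a profinite group $G$;
\item $R(G)$ for the \emph{span} of a group of matrices $G$, that is, the closed additive group it generates;
\item $[x,y]=xy-yx$, $u^+(x)=\smat1x01$ and $u^-(x)=\smat10x1$;
\item $Y=\delta^{1/\gamma}[K:\Q]H^2$, so that the bound to be proved is $Y^{\gamma n(n-1)}$.
\end{itemize}
Since $\exp(12)>162754$ and $\gamma<\exp(30)$, we have
\begin{equation}\label{eq_Size}
Y\geq\delta^{1/\gamma}>\exp\exp(162000).
\end{equation}

\section{Isogeny bounds and the span of the Galois image}\label{sect_Isogeny}

Our arithmetic input is the theorem of Masser and W\"ustholz \cite{MWIsogeny}, with the constants of Gaudron and R\'emond.

\begin{theorem}{(\cite[Th\'eor\`eme 1.4]{GR})}\label{thm_Isogeny}
If $A$ and $A^*$ are $F$-isogenous abelian varieties of dimension $g$ over a number field $F$, then some $F$-isogeny $A^*\to A$ has degree at most
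\[
\left((14g)^{64g^2}\,[F:\Q]\,\max\{h(A),\log[F:\Q],1\}^2\right)^{2^{10}g^3}.
\]
\end{theorem}

\begin{definition}
Let $I\subseteq\{1,\ldots,n\}$ have one or two elements, and let $F/K$ be a finite extension. We denote by $N_I(F)$ the index in $M_2(\Zh)^I$ of the span of the image of $\Gal F$, and we set $\alpha_I=2^{13}|I|^3$.
\end{definition}

The next argument is that of \cite[Proposition 2.2]{Chen2}.

\begin{proposition}\label{prop_Span}
If $[F:K]\leq d$, then $N_I(F)\leq (Yd^{3/2})^{\alpha_I}$.
\end{proposition}

\begin{proof}
Let $A=\prod_{i\in I}E_i^2$ and let $r$ be a positive integer. Writing a pair of points of $E_i[r]$ as the columns of a matrix identifies $A[r]$ with $M_2(\Z/r\Z)^I$. Galois acts by left multiplication. By the hypotheses on the curves, every endomorphism of $A$ acts as right multiplication by an element of $M_2(\Z)^I$.

The reduction of the span modulo $r$ is a $\Gal F$-stable subgroup $C$ of $A[r]$. Let $\pi:A\to A/C$ be the quotient map, and let $\psi:A/C\to A$ be given by theorem \ref{thm_Isogeny}. The endomorphism $\psi\pi$ is a right multiplication that kills $1\in C$, so it kills all of $A[r]$. Thus $A[r]/C$ embeds in $\ker\psi$, and $[A[r]:C]\leq\deg\psi$.

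Now $\dim A=2|I|\leq4$ and $h(A)=2\sum_{i\in I}h(E_i)\leq4H$. The maximum in theorem \ref{thm_Isogeny} is therefore at most $4H+\log d\leq4Hd^{1/4}$, and
\[
[A[r]:C]\leq\left(16\cdot56^{1024}\,[K:\Q]H^2d^{3/2}\right)^{\alpha_I}\leq(Yd^{3/2})^{\alpha_I}.
\]
As the span is closed, $N_I(F)$ is the supremum over $r$ of the left hand side.
\end{proof}

\section{An adelic Goursat--Ribet lemma}\label{sect_Reduction}

In this section we show that it is enough to consider two curves and one prime at a time. We begin with a standard fact.

\begin{lemma}\label{lemma_Elementary}
Let $m$ be a positive integer. The group generated by the matrices $u^\pm(x)$, for $x\in m\Z_\ell$, contains $\Gamma_\ell(m^2)$.
\end{lemma}

\begin{proof}
If $\ell\nmid m$ this is row reduction, so suppose $\ell\mid m$. A matrix $\smat wxyz\in\SL_2(\Z_\ell)$ with $w$ a unit equals $u^-(y/w)\diag(w,w^{-1})\,u^+(x/w)$. It therefore suffices to obtain $\diag(w,w^{-1})$ for $w=1+m^2a$, $a\in\Z_\ell$. To do so, apply the same factorisation to $u^+(m)u^-(ma)=\smat{w}{m}{ma}{1}$.
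\end{proof}

\begin{proposition}\label{prop_Reduction}
Let $S$ be a closed subgroup of $\SL_2(\Zh)^n$, $n\geq2$, and let $S_\ell$ be its image in $\SL_2(\Z_\ell)^n$. For $i\neq j$ let $m_{ij}$ be a positive multiple of $12$. Suppose that, for all $\ell$ and all $i\neq j$, the projection of $S_\ell$ to the factors $i,j$ contains $\Gamma_\ell(m_{ij})^2$. Then
\[
\big[\SL_2(\Zh)^n:S\big]\leq\prod_{i=1}^n\prod_{j\neq i}(6m_{ij})^6.
\]
\end{proposition}

\begin{proof}
Fix $\ell$ and $i$, and put $r_i=\prod_{j\neq i}2m_{ij}$. Write $u_i^\pm(x)$ for the element of $\SL_2(\Z_\ell)^n$ with $i$-th component $u^\pm(x)$ and all other components trivial. We first show that
\begin{equation}\label{eq_Unipotents}
u_i^\pm(x)\in S_\ell\qquad\text{for all }x\in r_i\Z_\ell.
\end{equation}
For $j\neq i$ let $w_j=1+m_{ij}$ if $\ell\mid m_{ij}$, and $w_j=2$ otherwise. Since $12\mid m_{ij}$, in both cases $w_j$ is a unit and $w_j^2-1\in2m_{ij}\Z_\ell^\times$. Choose $s_j\in S_\ell$ with $i$-th component $\diag(w_j,w_j^{-1})$ and trivial $j$-th component. If $s\in S_\ell$ has $i$-th component $u^+(x)$, then $s_jss_j^{-1}s^{-1}$ has $i$-th component $u^+((w_j^2-1)x)$, and it is trivial at $j$ and wherever $s$ is trivial. Now fix $k\neq i$. For any $x\in2m_{ik}\Z_\ell$, start from an element of $S_\ell$ with $i$-th component $u^+(x)$ and trivial $k$-th component, and apply this operation for each $j\neq i,k$. This proves \eqref{eq_Unipotents} for $u^+$. For $u^-$ use $s_j^{-1}$ in place of $s_j$.

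Let $W_\ell\subseteq S_\ell$ be the image of the group of elements of $S$ that are trivial at every prime $p<\ell$. The index of the image of $S$ in $\prod_{p\leq\ell}\SL_2(\Z_p)^n$ is $\prod_{p\leq\ell}[\SL_2(\Z_p)^n:W_p]$, by induction on $\ell$. Since $S$ is closed,
\begin{equation}\label{eq_Index}
\big[\SL_2(\Zh)^n:S\big]=\prod_\ell\big[\SL_2(\Z_\ell)^n:W_\ell\big].
\end{equation}

Lift one of the elements \eqref{eq_Unipotents} to $s\in S$, and replace $s$ by its pro-$\ell$ part in the procyclic group it generates. It is still a lift, because $u_i^\pm(x)$ generates a pro-$\ell$ group. For $p<\ell$, a pro-$\ell$ subgroup of $\SL_2(\Z_p)$ embeds in $\SL_2(\F_p)$, which has order $(p-1)p(p+1)$. Such a subgroup is therefore trivial, except that it may have order $3$ when $(p,\ell)=(2,3)$. Hence $s^3$ is trivial at every $p<\ell$, and $u_i^\pm(3x)\in W_\ell$.

By lemma \ref{lemma_Elementary}, $W_\ell$ contains $\prod_i\Gamma_\ell(9r_i^2)$. So \eqref{eq_Index} is at most $\prod_i(3r_i)^6$, which implies the stated bound.
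\end{proof}

\section{From a large span to a congruence subgroup}\label{sect_Local}

Fix a prime $\ell$ and put $\M=M_2(\Z_\ell)^2$. Congruences are taken in this ring.

\begin{definition}
A \textbf{root element} of $\M$ is an element $(x,0)$ or $(0,x)$, where $x$ is conjugate to $\smat0100$ under $\GL_2(\Z_\ell)$.
\end{definition}

Root elements have square zero. Their reductions span $\mathfrak{sl}_2(\F_\ell)^2$, as one sees by taking $x=\smat0100$, $\smat0010$ and $\smat{-1}{1}{-1}{1}$. The next lemma and its corollary are Serre's lifting argument \cite[Chapter IV, \S3.4]{Serre68}.

\begin{lemma}\label{lemma_Lifting}
Let $S$ be a closed subgroup of $\SL_2(\Z_\ell)^2$ and $m$ a positive integer lying in $2\ell\Z_\ell$. Suppose that, for every root element $e$, some element of $S$ is congruent to $1+me$ modulo $\ell m$. Then $S$ contains $\Gamma_\ell(m)^2$.
\end{lemma}

\begin{proof}
The map $1+my\mapsto y\bmod\ell$ embeds $\Gamma_\ell(m)^2/\Gamma_\ell(\ell m)^2$ in $\mathfrak{sl}_2(\F_\ell)^2$, so $S\cap\Gamma_\ell(m)^2$ surjects onto this quotient. Since $(1+my)^\ell\equiv1+\ell my\pmod{\ell^2m}$, the hypothesis for $m$ implies the hypothesis for $\ell m$. By induction, the closed group $S\cap\Gamma_\ell(m)^2$ is dense in $\Gamma_\ell(m)^2$.
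\end{proof}

\begin{corollary}\label{cor_Serre}
If $\ell\geq5$, a closed subgroup $S$ of $\SL_2(\Z_\ell)^2$ that surjects onto $\SL_2(\F_\ell)^2$ is the whole group.
\end{corollary}

\begin{proof}
Given a root element $e$, choose $1+x\in S$ with $x\equiv e\pmod\ell$. Then $\ell\mid x^2$ and $\ell^2\mid x^\ell$, so $(1+x)^\ell\equiv1+\ell e\pmod{\ell^2}$. Apply the lemma with $m=\ell$.
\end{proof}

The following result is the heart of the proof.

\begin{theorem}\label{thm_Local}
Let $U$ be a closed subgroup of $1+4\ell\M$ such that $\det g_1=\det g_2$ for all $(g_1,g_2)\in U$. Let $N$ be a positive integer with $N\M\subseteq R(U)$. Then $\ell\mid N$, and $U'$ contains $\Gamma_\ell(2^{18}N^7)^2$.
\end{theorem}

\begin{proof}
The off-diagonal entries of the elements of $R(U)$ are divisible by $\ell$, so $\ell\mid N$. Put $q=2^9N^4$, and for $V=U$ or $U'$ define
\[
L(V)=\big\{x\in\M\bigm\vert 1+qx\text{ is congruent modulo }q^2\text{ to an element of }V\big\}.
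\]
Since $(1+qx)(1+qy)\equiv1+q(x+y)\pmod{q^2}$, this is an additive group. It contains $q\M$, so it is a closed $\Z_\ell$-submodule of $\M$. Clearly $L(U')\subseteq L(U)$.

\smallskip
\noindent\emph{Step 1: we have $[16N\M,L(U)]\subseteq L(U')$.}
Let $g\in U$ and $x\in L(U)$, and choose $s\in U$ with $s\equiv1+qx\pmod{q^2}$. The element $(gsg^{-1})(g^{-1}s^{-1}g)$ lies in $U'$, and expanding it modulo $q^2$ shows that $gxg^{-1}-g^{-1}xg\in L(U')$.

Let $\nu\in\Z_\ell^\times$ be the common determinant of $g_1$ and $g_2$. Let $t=(t_1,t_2)=(\tr g_1,\tr g_2)$, viewed as a central element of $\M$. By Cayley--Hamilton $\nu g^{-1}=t-g$, so
\[
t\,[g,x]=\nu\,(gxg^{-1}-g^{-1}xg)\in L(U').
\]
We cannot simply divide by $t$, because $L(U')$ is only known to be a module over $\Z_\ell$. However, the same formula applies to $g^2=tg-\nu$, whose trace is $t^2-2\nu$. It gives $(t^2-2\nu)\,t\,[g,x]\in L(U')$, hence $t^3[g,x]\in L(U')$. Now
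\[
(t_1^2+t_1t_2+t_2^2)\,t-t^3=t_1t_2(t_1+t_2)\cdot(1,1),
\]
and $t_1t_2(t_1+t_2)\in16\Z_\ell^\times$ because $t_1\equiv t_2\equiv2\pmod{4\ell}$. Therefore $16[g,x]\in L(U')$. This condition is linear in $g$, so it holds for all $g\in R(U)$, and in particular for all $g\in N\M$.

\smallskip
\noindent\emph{Step 2: there is $x=(x_1,x_2)\in L(U)$ such that the lower left entry of $x_1$ is $N$.}
As $N\M\subseteq R(U)$, there is $g=1+z\in U$ such that the lower left entry $b$ of $z_1$ divides $N$ in $\Z_\ell$. We have $g^q=1+qx$ with
\[
x=z+\sum_{k=2}^q\binom{q-1}{k-1}\frac{z^k}{k}.
\]
Here $z\in4\ell\M$, and $(4\ell)^{k-1}/k\in\ell\Z_\ell$ for $k\geq2$. So $x$ lies in $\M$, and hence in $L(U)$. By induction on $k$, the lower left entry of $z_1^k$ is divisible by $(4\ell)^{k-1}b$. The lower left entry of $x_1$ therefore lies in $b(1+\ell\Z_\ell)$, and a suitable $\Z_\ell$-multiple of $x$ has the required property.

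\smallskip
\noindent\emph{Step 3: conclusion.}
Let $e=\left(\smat0100,0\right)$ and take $x$ as in step 2, so that $exe=Ne$. Two applications of step 1 give
\[
-2^9N^3e=[16Ne,[16Ne,x]]\in L(U').
\]
With $m=2^9N^3q=2^{18}N^7$, it follows that $U'$ contains an element congruent to $1+me$ modulo $q^2=Nm$, hence modulo $\ell m$. The hypotheses on $U$ are unchanged if we conjugate by $\GL_2(\Z_\ell)^2$ or exchange the two factors, so the same holds for every root element $e$. Lemma \ref{lemma_Lifting} completes the proof.
\end{proof}

\section{Pairs of curves}\label{sect_Two}

In this section we work with two of the curves, say $E_1$ and $E_2$. We write $G_\ell\subseteq\GL_2(\Z_\ell)^2$ for the image of $\Gal K$ acting on their $\ell$-adic Tate modules.

\subsection{The exceptional primes}\label{subsect_Residual}

For a prime $\ell\geq5$ we use the following classical facts (see \cite[\S2]{Serre72} and \cite{Dieudonne}).
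\begin{itemize}
\item A subgroup of $\GL_2(\F_\ell)$ that does not contain $\SL_2(\F_\ell)$ lies in a Borel subgroup, or lies in the normaliser of a Cartan subgroup, or has projective image $A_4$, $S_4$ or $A_5$ (Dickson).
\item Every proper normal subgroup of $\SL_2(\F_\ell)$ lies in $\{\pm1\}$. In particular $\SL_2(\F_\ell)$ is perfect.
\item The centraliser of $\PSL_2(\F_\ell)$ in $\PGL_2(\F_\ell)$ is trivial, and every automorphism of either group is conjugation by an element of $\PGL_2(\F_\ell)$.
\end{itemize}

\begin{definition}
For a non-empty $I\subseteq\{1,2\}$, put $d_I=60$ if $|I|=1$ and $d_I=2$ if $|I|=2$. Let $\mathcal P_I$ be the set of primes $\ell$ for which there is an extension $F/K$ of degree at most $d_I$ such that the image of $\Gal F$ modulo $\ell$ does not span $M_2(\F_\ell)^I$. We call a prime \textbf{exceptional} if it lies in one of the three sets $\mathcal P_I$.
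\end{definition}

The next lemma is the usual Goursat argument, cf.~\cite[\S6]{Serre72} and \cite{MWGalois}.

\begin{lemma}\label{lemma_Good}
If $\ell\geq5$ is not exceptional, then $G_\ell'=\SL_2(\Z_\ell)^2$.
\end{lemma}

\begin{proof}
Let $J$ be the reduction of $G_\ell$ modulo $\ell$. Each group on Dickson's list has a subgroup of index at most $60$ that is triangular or commutative, and so does not span $M_2(\F_\ell)$. Hence both projections of $J$ contain $\SL_2(\F_\ell)$.

As the two determinants agree, $J_1=\{y\mid(y,1)\in J\}$ and $J_2=\{y\mid(1,y)\in J\}$ are normal subgroups of $\SL_2(\F_\ell)$. Suppose that both lie in $\{\pm1\}$. If $(g_1,g_2)\in J$ and $g_2$ is scalar, then the commutators of $g_1$ with $\SL_2(\F_\ell)$ lie in $J_1$, so $g_1$ is scalar too. The converse holds by symmetry. Thus the image of $J$ in $\PGL_2(\F_\ell)^2$ is the graph of an automorphism of $\PSL_2(\F_\ell)$ or of $\PGL_2(\F_\ell)$. It follows that there are $w\in\GL_2(\F_\ell)$ and a character $\chi$ of $J$ with
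\[
g_2=\chi(g)\,wg_1w^{-1}\qquad\text{for all }g=(g_1,g_2)\in J.
\]
Taking determinants gives $\chi^2=1$. So $\ker\chi$ has index at most $2$ and does not span $M_2(\F_\ell)^2$, a contradiction.

Therefore $J_1$ or $J_2$ equals $\SL_2(\F_\ell)$. Since $J\cap\SL_2(\F_\ell)^2$ surjects onto both factors, $J$ contains $\SL_2(\F_\ell)^2$. This group is perfect, so corollary \ref{cor_Serre} applies to $G_\ell'$.
\end{proof}

To bound the exceptional primes all at once we pass to a compositum, as in \cite{Masser} and \cite[\S4]{Chen2}.

\begin{lemma}\label{lemma_Product}
There is a positive multiple $Q$ of $24$ that is divisible by every exceptional prime and satisfies $Q\leq Y^{5\cdot2^{15}+1}$.
\end{lemma}

\begin{proof}
Put $c=2^{3\cdot2^{15}}$. Since $60<2^8$, we have $d_I^{3\alpha_I/2}\leq c$ for all three sets $I$. Let $P$ be a product of $k$ distinct primes of $\mathcal P_I$, and let $F$ be the compositum of the corresponding extensions. Then $[F:K]\leq d_I^k$ and $P\mid N_I(F)$, so $P\leq Y^{\alpha_I}c^k$ by proposition \ref{prop_Span}.

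At most $c^2$ of these primes are smaller than $c^2$, and each of the others satisfies $c\leq\sqrt\ell$. Hence $c^k\leq c^{c^2}\sqrt P$, and so $P\leq c^{2c^2}Y^{2\alpha_I}$. Thus $\mathcal P_I$ is finite, and the product $P_I$ of all its elements obeys the same bound. We take
\[
Q=24\,P_{\{1\}}P_{\{2\}}P_{\{1,2\}}\leq24\,c^{6c^2}\,Y^{2^{14}+2^{14}+2^{17}}=24\,c^{6c^2}\,Y^{5\cdot2^{15}}.
\]
Finally $c^2=2^{196608}<\exp(137000)$, so $24\,c^{6c^2}<\exp\exp(138000)<Y$ by \eqref{eq_Size}.
\end{proof}

\subsection{A congruence subgroup at every prime}

\begin{proposition}\label{prop_Two}
There is a positive multiple $N$ of $6$, with $8N\leq Y^{2^{37}}$, such that $G_\ell'$ contains $\Gamma_\ell(2^{18}N^7)^2$ for every prime $\ell$.
\end{proposition}

\begin{proof}
Take $Q$ as in lemma \ref{lemma_Product}, and set $F=K(E_1[Q],E_2[Q])$ and $N=N_{\{1,2\}}(F)$. Since $[F:K]\leq Q^8$, proposition \ref{prop_Span} gives
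\[
8N\leq8\,(YQ^{12})^{2^{16}}\leq Y^{2^{16}(60\cdot2^{15}+14)}\leq Y^{2^{37}}.
\]
If $\ell\nmid Q$, the inclusion follows from lemma \ref{lemma_Good}. If $\ell\mid Q$, then $4\ell\mid Q$, so the image $U\subseteq G_\ell$ of $\Gal F$ is trivial modulo $4\ell$. Its span contains $N\cdot M_2(\Z_\ell)^2$ by the definition of $N$. Theorem \ref{thm_Local} now gives the inclusion. It also gives $\ell\mid N$, and taking $\ell=2,3$ we get $6\mid N$.
\end{proof}

\section{Conclusion}\label{sect_Conclusion}

\begin{proof}[Proof of theorem \ref{thm_Main}]
For $i\neq j$ let $N_{ij}$ be the integer given by proposition \ref{prop_Two} for the curves $E_i,E_j$. Then $m_{ij}=2^{18}N_{ij}^7$ is a multiple of $12$, and $6m_{ij}\leq(8N_{ij})^7\leq Y^{7\cdot2^{37}}$. A continuous surjection of profinite groups maps one closed commutator subgroup onto the other. Hence proposition \ref{prop_Reduction} applies to $S=G_\infty'$, and
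\[
\big[\SL_2(\Zh)^n:G_\infty\cap\SL_2(\Zh)^n\big]\leq\big[\SL_2(\Zh)^n:G_\infty'\big]\leq Y^{42\cdot2^{37}\,n(n-1)}.
\]
The common determinant $\Delta\to\Zh^\times$ is surjective with kernel $\SL_2(\Zh)^n$. It maps $G_\infty$ onto the image of the cyclotomic character of $K$, whose index is $[K\cap\Q(\mu_\infty):\Q]\leq[K:\Q]\leq Y$. Since $42\cdot2^{37}+1<6\cdot10^{12}$, we conclude that
\[
[\Delta:G_\infty]\leq Y^{6\cdot10^{12}\,n(n-1)}\leq Y^{\gamma n(n-1)}=\delta^{n(n-1)}\left([K:\Q]\cdot H^2\right)^{\gamma n(n-1)}.\qedhere
\]
\end{proof}

\end{document}
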